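\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sweep}{\textsc{Sweep}}
\newcommand{\Split}{\textsc{Split}}

\title{Minimizing Permutation and Inverse Automata\\
in Linear Time via the Selection of One Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a deterministic automaton with $n$ states and $m$ transitions
in which every transition can be undone. Computing its classes of
equivalent states is the main step in problems such as
\begin{itemize}
\item minimizing a permutation automaton, that is, one whose letters
  permute the states;
\item computing the commensurator of a subgroup of a free group from
  its Stallings graph;
\item finding which vertices of a port-numbered graph have the same view.
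\end{itemize}
The best previous bound that we know of for these problems is
$O(m\log n)$, given by Hopcroft's algorithm of 1971. Silva and Weil
raised the possibility of a linear bound for the automata that arise
from free groups.

We give a Las Vegas algorithm that computes the classes of any
connected inverse automaton in $O(m)$ expected time. This solves the
three problems optimally, for every alphabet size and every cycle
structure. The algorithm does not refine a partition of all the
states. It selects a single class, and then obtains the others by
breadth-first search.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a deterministic finite automaton (DFA) with $n$ states and $m$
transitions. To minimize it, one has to find which states accept the
same words. Hopcroft's algorithm~\cite{Hop} does this in $O(m\log n)$
time, and the bound extends to partial transition functions~\cite{VL}.
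It is still the best general bound. We study automata whose
transitions are invertible.

\paragraph{Permutation automata.}
In a \emph{permutation automaton}, each letter permutes the states.
The classical worst cases for Hopcroft's algorithm are of this kind:
they are cycles whose accepting states spell a de Bruijn word~\cite{BC}
or a Fibonacci word~\cite{CRS}. With one letter, string matching gives
a linear-time algorithm~\cite{PTB}. With two letters, the transition
graph can be any connected Schreier graph of the free group of rank
two, and it can no longer be read as a string.

\paragraph{Inverse automata.}
In an \emph{inverse automaton}, transitions may be missing, but each
transition comes with one in the opposite direction that carries the
inverse letter. Two states are \emph{equivalent} if the same words can
be read from both. Finitely generated subgroups of free groups are
represented by such automata~\cite{Sta}. Silva and Weil~\cite{SW}
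computed the commensurator of a subgroup by running Hopcroft's
algorithm on its automaton. They remarked that the running time on
automata of this form might be better than $O(n\log n)$, and even
linear~\cite[Remark~2.12]{SW}.

\paragraph{The question.}
Can these automata be minimized in linear time? Invertibility offers a
way in, because in a connected inverse automaton one class determines
all the others. We can therefore keep one candidate set of states,
split it whenever we find a reason to, and discard the larger part.

The difficulty is that the work does not shrink with the set. A reason
to split may depend on a single transition, so finding it may take
$\Omega(m)$ time. Applying it may require running a word of length
about $2^k$ from each of $n/2^k$ candidates. Either cost, paid at each
of $\log n$ splits, brings the logarithmic factor back.

\paragraph{Our results.}
We show how to pay both costs only once. We work on the word RAM with
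words of $\Theta(\log m)$ bits. Our algorithms are always correct, and
expectations are over their own random choices, for a worst-case input.

\begin{theorem}
\label{thm:main}
The equivalence classes of a connected inverse automaton with $m$
transitions can be computed in $O(m)$ expected time and $O(m)$ space.
\end{theorem}

A DFA, possibly partial, is \emph{reversible} if each letter acts
injectively on the states.

\begin{theorem}
\label{thm:dfa}
A permutation automaton with $n$ states and $k$ letters can be
minimized in $O(kn)$ expected time. More generally, a strongly
connected reversible DFA with $m$ transitions can be minimized in
$O(m)$ expected time.
\end{theorem}

\begin{theorem}
\label{thm:apps}
The following problems can be solved in expected time linear in the
size of the input.
\begin{enumerate}
\item[(a)] Given the Stallings graph of a nontrivial finitely generated
  subgroup of a free group, compute that of its commensurator.
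\item[(b)] Given generators of a transitive permutation group and a
  partition of the points, compute the coarsest block system that
  refines the partition.
\item[(c)] Given a connected port-numbered graph, group its vertices by
  view. Given two such graphs, decide whether they have the same set
  of views.
\end{enumerate}
\end{theorem}

Thus a linear bound does hold for the automata of Silva and Weil,
although by a new, randomized algorithm. We do not improve Hopcroft's
bound for arbitrary DFAs.

\paragraph{Related work.}
Linear-time minimization is known for one-letter automata~\cite{PTB},
for acyclic automata~\cite{Rev}, and for automata whose cycles are
disjoint~\cite{AZ}; see the survey~\cite{BBCF}. There is also a
linear-time algorithm for the minimum Wheeler automaton, which is a
different optimum~\cite{ACP}. None of these covers permutation automata
with two letters. Groote, Martens and de Vink~\cite{GMV} proved that
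partition refinement needs $\Omega((m+n)\log n)$ time on deterministic
systems with two letters. Our algorithm lies outside their model.

We use several familiar ideas. Keeping the smaller part of a split is
Hopcroft's rule. The fact that one block of a transitive group
determines its block system underlies the algorithms for finding
blocks~\cite{Atk,SS}. Representing classes by access words, and
separating them by test words, is standard in automata
learning~\cite{Ang}. Fusing items that move together, and charging work
to the fusions, is used in suffix multi-selection~\cite{FGM}. What is
new is the pair of cost bounds in Lemmas~\ref{lem:sweep}
and~\ref{lem:split}, which deal with finding a split and with applying
it, respectively.

\paragraph{Paper organization.}
Section~\ref{sec:problems} expresses the problems above in terms of
inverse automata. Section~\ref{sec:concepts} introduces contractions and
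traces. Section~\ref{sec:algorithm} gives the stages of the algorithm,
and Section~\ref{sec:details} describes its two procedures.
Section~\ref{sec:analysis} proves Theorem~\ref{thm:main} from a sequence
of lemmas. The remaining proofs are in Section~\ref{sec:proofs}.

\section{Inverse Automata, Commensurators, and Views}
\label{sec:problems}

\subsection{Inverse automata}

An inverse automaton $\A$ has a finite set $Q$ of states, an alphabet
with an involution $a\mapsto\bar a$, and a partial transition function
$(q,a)\mapsto q\cdot a$ such that
\[
  p\cdot a=q \iff q\cdot\bar a=p .
\]
We allow $\bar a=a$. For a word $w=a_1\cdots a_t$, let
$\bar w=\bar a_t\cdots\bar a_1$. Every word $w$ acts as a partial
injection, whose inverse is the action of $\bar w$.

Let $n=|Q|$, and let $m$ be the number of pairs $(q,a)$ for which
$q\cdot a$ is defined. We assume that every state has a transition, so
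$n\le m$. Letters are integers of $O(\log m)$ bits, and $\bar a$ is
available from $a$ in constant time. Connectedness is assumed only
where we say so.

We write $p\sim q$ if the same words are defined at $p$ and at $q$. A
\emph{bisimulation} is a symmetric relation with the following
property: if $p$ is related to $q$ and $p\cdot a$ is defined, then
$q\cdot a$ is defined and related to $p\cdot a$. The relation $\sim$ is
the largest bisimulation.

Accepting states, or any coloring of the states, need no separate
treatment. We give each state a loop labelled by a new self-inverse
letter that names its color.

\subsection{Commensurators}

Let $H$ be a nontrivial finitely generated subgroup of a free group.
Its \emph{commensurator} consists of the elements $g$ such that
$H\cap g^{-1}Hg$ has finite index in both $H$ and $g^{-1}Hg$. The
Stallings graph of $H$ is a connected inverse automaton with a base
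vertex. Its \emph{core} is what remains after repeatedly deleting
vertices of degree one.

We use the following result~\cite[Theorem~2.10 and
Proposition~2.11]{SW}. The Stallings graph of the commensurator is
obtained from that of $H$ by identifying the core vertices that are
equivalent in the core, and no further folding is needed.

\subsection{Views}

In a port-numbered graph, each vertex numbers its incident edges. An
edge traversed from port $i$ to port $j$ can be read as the letter
$(i,j)$, whose inverse is $(j,i)$. This gives an inverse automaton. The
\emph{view} of a vertex~\cite{YK} is the labelled tree of all walks that
start there. Two vertices have the same view exactly when they are
equivalent.

\section{Definitions and Main Ideas}
\label{sec:concepts}

A set of states is \emph{saturated} if it is a union of classes.
Saturated sets are closed under Boolean operations. If $X$ is saturated
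and $w$ is a word, then
\[
  X\cdot w=\{\,q : q\cdot\bar w \text{ is defined and lies in } X\,\}
\]
is saturated too. Our goal is to shrink a nonempty saturated set until
it is one class.

\subsection{Invariant forests and contractions}

A \emph{labelled forest} is a rooted forest on $Q$ in which each
non-root has a positive integer label of magnitude $O(m)$, and siblings
have different labels. Its edges need not be transitions. Let $\rho(q)$
be the root of the tree that contains $q$. The \emph{address}
$\alpha(q)$ is the sequence of labels on the path from $\rho(q)$ down
to $q$. A state is determined by its root and its address.

The forest is \emph{invariant} if the following hold whenever $p\sim q$.
\begin{itemize}
\item[(F1)] Either both $p$ and $q$ are roots, or they have the same
  label and equivalent parents.
\item[(F2)] Every child of $p$ is equivalent to a child of $q$.
\end{itemize}

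For an invariant forest $F$, the \emph{contraction} $\A/F$ has the
roots as its states. Each transition $q\cdot a=q'$ of $\A$ gives a
transition from $\rho(q)$ to $\rho(q')$ with the letter
\[
  (\alpha(q),\,a,\,\alpha(q')).
\]
The inverse of $(\alpha,a,\alpha')$ is $(\alpha',\bar a,\alpha)$. Hence
$\A/F$ is an inverse automaton with exactly $m$ transitions. We order
its letters lexicographically.

\begin{lemma}
\label{lem:contract}
Let $F$ be an invariant forest. Then $p\sim q$ if and only if
$\alpha(p)=\alpha(q)$ and the roots $\rho(p),\rho(q)$ are equivalent in
$\A/F$. In $O(m)$ time we can name the addresses by integers and build
$\A/F$ with sorted transition lists.
\end{lemma}

In particular, the classes of $\A/F$ are exactly the classes of $\A$
that consist of roots.

\begin{lemma}
\label{lem:bfs}
Let $Z$ be a saturated set that meets every connected component. In
$O(m)$ time we can build an invariant forest $F_Z$ whose set of roots
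is $Z$.
\end{lemma}

\subsection{Traces}

Fix an inverse automaton, an order on its letters, and a nonempty
saturated set $X$. The \emph{exploration} from $x\in X$ keeps a list of
words, initially containing only the empty word $u_1$. It visits the
words in order, and stops when all have been visited.

When it visits $u_i$, it goes through the letters defined at
$x\cdot u_i$ in increasing order. For each such letter $a$ it makes a
\emph{letter step}, as follows.
\begin{itemize}
\item If $x\cdot u_ia\in X\cdot u_j$ for some word $u_j$ now in the
  list, it records $(a,j)$ for the least such~$j$.
\item Otherwise it records $(a,\infty)$ and appends $u_ia$ to the list.
\end{itemize}
After the last letter of $x\cdot u_i$, it makes an \emph{end step} and
records an end marker.

The sequence of records is the \emph{trace} of $x$. The states
$x\cdot u_i$ are distinct, so the trace is finite. A prefix of the
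trace determines the current list of words, and also whether the
exploration has stopped.

For example, take a cycle on $\{0,\dots,5\}$ with $q\cdot a=q+1\bmod 6$,
with loops that mark $X=\{0,3\}$ as accepting. Both explorations list
the words $u_1$, $a$ and $\bar a$, and produce the same trace. The
corresponding translates of $X$ are the three classes $\{0,3\}$,
$\{1,4\}$ and $\{2,5\}$.

\begin{lemma}
\label{lem:trace}
Traces have the following properties.
\begin{enumerate}
\item[(a)] If the traces of all states in $W\subseteq X$ begin with the
  same $b$ steps, then $b\,|W|\le 2m$.
\item[(b)] If all states of $X$ have the same trace, then $X$ is a class.
\item[(c)] Suppose that the traces of $x_0$ and $x_1$ first differ
  while $u_i$ is being visited. The two differing records then give a
  test $\varphi(x)$ that holds for exactly one of $x_0$ and $x_1$. It
  has one of the forms
  \[
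    \text{``$x\cdot u_ia$ is defined''}
    \qquad\text{or}\qquad
    \text{``$x\cdot u_ia\in X\cdot u_j$''},
  \]
  where $a$ is a letter and $u_j$ is already in the list.
\end{enumerate}
\end{lemma}

\subsection{The two savings}

The first saving concerns finding a split. If only $f$ states of $X$
reveal a difference, checking states in random order finds one after
$O(m/f)$ expected work. The next candidate set then has at most $f$
states. These costs form a geometric series. We still have to compute
the translates of $X$ after each split, so this gives
$O(m+n\log n)$ time. By Lemmas~\ref{lem:contract} and~\ref{lem:bfs},
it is then enough to find a nonempty saturated set of size
$O(n/\log n)$.

The second saving concerns applying a split while $X$ is larger than
that. We find a test by sampling, and compute only the translates of
$X$ that lie along its two words. We then fuse these translates into
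$X$ by linking roots in an invariant forest. Later tests are found in
the contraction, so they jump over the fused parts. Almost all the work
of applying a test is charged to roots that it removes.

\section{The Linear-Time Algorithm}
\label{sec:algorithm}

Let $\A$ be connected, with $n\ge2$, and put $L=\lceil\log_2 n\rceil$.
The algorithm uses two procedures, described in
Section~\ref{sec:details}. \Sweep{} either certifies that $X$ is a class
or returns a nonempty saturated proper subset of $X$. \Split{} applies
a test, replaces $X$ by a subset of at most half its size, and updates
the forest.

\paragraph{Initialization stage.}
We radix sort the transitions of each state by letter. Suppose that
$p\cdot a=q$ is at position $i$ in the list of $p$, and that its inverse
is at position $j$ in the list of $q$. We replace its letter by
$(i,a,j)$, with inverse $(j,\bar a,i)$.

This does not change $\sim$. Equivalent states have identical lists,
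and so do their successors, so the old equivalence is a bisimulation
for the new letters. The converse follows by dropping $i$ and $j$.

We rename the triples by integers of size at most $m$, preserving their
order. A letter now determines its position in any list that contains
it. Hence we can look up $q\cdot a$ in $\A$ in constant time.

If $m\ge nL$, we go directly to the sweeping stage with $Z=Q$.

\paragraph{Sampling stage.}
We maintain an invariant forest $F$ and a nonempty saturated set $X$ of
roots. Initially $F$ has no edges and $X=Q$. While $|X|>2n/L$, we
perform the following \emph{round}.
\begin{enumerate}
\item Set $b=\lfloor 4m/|X|\rfloor+1$ and fix any $x_0\in X$. Draw
  $L^2$ states of $X$ independently and uniformly. For $x_0$ and each
  sample, compute the first $b$ steps of its trace in $\A/F$, or the
  whole trace if it is shorter.
\item If the result for some sample differs from that for $x_0$, obtain
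  a test from Lemma~\ref{lem:trace}(c) and call \Split.
\item Otherwise build $\A/F$ and call \Sweep{} on it once, with $X$ and
  $x_0$. If it certifies $X$, go to the finalization stage with $C=X$.
  If it returns a set $Y$, go to the sweeping stage with $Z=Y$.
\end{enumerate}
If the loop ends because $|X|\le 2n/L$, we set $Z=X$.

\paragraph{Sweeping stage.}
We discard $F$, build $\A/F_Z$, and set $X=Z$. We call \Sweep{}
repeatedly on this contraction. Whenever it returns $Y$, we replace $X$
by the smaller of $Y$ and $X\setminus Y$. When it certifies $X$, we set
$C=X$.

\paragraph{Finalization stage.}
We build $F_C$ in $\A$ and group the states by address. These groups
are the output.

\section{Details of the Algorithm}
\label{sec:details}

\subsection{Sweeping}

\Sweep{} receives an explicit inverse automaton with $N$ states, $m$
transitions and sorted lists. It also receives a saturated set $X$ and
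a reference state $x_0\in X$. It finds transitions only by their
positions in the lists.

\paragraph{Tiling phase.}
We run the exploration from $x_0$. For each listed word $u_i$, we store
the \emph{tile} $X\cdot u_i$ as an array $T_i[x]=x\cdot u_i$ indexed by
$x\in X$, and we mark its states with $i$. The tiles will be disjoint,
and each will have $|X|$ states. The first tile is $X$.

Consider a letter step for the $t$-th letter $a$ of $T_i[x_0]$. If
$T_i[x_0]\cdot a$ has mark $j$, we record $(a,j)$. If it is unmarked, we
check for every $x\in X$ that
\begin{itemize}
\item[(S1)] the $t$-th letter of $T_i[x]$ exists and is $a$, and
  $T_i[x]\cdot a$ is unmarked.
\end{itemize}
If all these checks succeed, we record $(a,\infty)$ and create the new
tile. Immediately after creating any tile $T_i$, including the first,
we check for every $x\in X$ that
\begin{itemize}
\item[(S2)] $T_i[x]$ and $T_i[x_0]$ have the same number of transitions.
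\end{itemize}
As soon as a check fails for some state, we return the set $Y$ of all
$x\in X$ that fail that check.

\paragraph{Checking phase.}
If the tiling phase finishes, we take the states $x\in X$ in uniformly
random order. For each record $(a,j)$ with $j\ne\infty$, made for the
$t$-th letter of $T_i[x_0]$, we check that
\begin{itemize}
\item[(S3)] the $t$-th letter of $T_i[x]$ is $a$, and $T_i[x]\cdot a$ has
  mark $j$.
\end{itemize}
At the first failure, we evaluate that one check on all of $X$ and
return the set $Y$ of states that fail it. If nothing fails, we certify
that $X$ is a class.

\subsection{Working in an implicit contraction}
\label{sub:implicit}

During the sampling stage, the children of each state are labelled
$1,2,\dots$ in order of attachment. They are kept in an array that is
doubled when full. Each non-root stores its parent and its label, and a
flag tells whether a root is in $X$.

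To apply a letter $(\alpha,a,\alpha')$ of $\A/F$ to a root, we descend
along $\alpha$ and apply $a$. We then climb $|\alpha'|$ edges, checking
that the labels match $\alpha'$ and that we end at a root. If any part
fails, the letter is undefined there. The time is
\begin{equation}
\label{eq:letter}
  O(1+|\alpha|+|\alpha'|).
\end{equation}

To list the letters of a root in increasing order, we traverse its tree
in preorder. Every state has a transition, so each next letter takes
$O(1+h)$ time, where $h$ is the maximum height of a tree in $F$.

\subsection{Splitting}

All words and transitions in this subsection belong to $\A/F$.
\Split{} receives the test $\varphi$ of Lemma~\ref{lem:trace}(c), with
its words $u_i$ and $u_j$. For the first form of the test, put $j=1$.
Let $U$ be the set of prefixes of $u_i$ and of $u_j$. All these words
were listed in the exploration from $x_0$.

\paragraph{First step: laying tiles.}
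We lay the tile $X$, and then process the nonempty words of $U$ in the
order in which they were listed. For a word $u=u'c$, we apply its last
letter $c$ to all states of the tile $X\cdot u'$.

Call $x\in X$ \emph{blocked} if $x\cdot u$ is undefined or lies in a tile
already laid. If no state is blocked, we lay the tile $X\cdot u$ and
mark its states with the round and the index of $u$. Otherwise we let
$Y$ be the set of blocked states and go to the third step without
laying this tile.

\paragraph{Second step: evaluating the test.}
If all the tiles were laid, we apply the letter $a$ of the test to every
state of $X\cdot u_i$. This evaluates $\varphi$ on all of $X$, using the
marks for membership in $X\cdot u_j$. We set
$Y=\{x\in X:\varphi(x)\ne\varphi(x_0)\}$.

\paragraph{Third step: linking.}
We take the nonempty words $u$ whose tiles were laid, in order. For
every $x\in X$, we make the root $x\cdot u$ the new last child of $x$.
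Here $x\cdot u$ is the state computed in the first step. Finally, we
replace $X$ by the smaller of $Y$ and $X\setminus Y$.

\section{Correctness and Analysis}
\label{sec:analysis}

We first bound the cost of finding splits.

\begin{lemma}
\label{lem:sweep}
\Sweep{} always takes $O(m)$ time. If it certifies $X$, then $X$ is a
class. Otherwise it returns a nonempty saturated set $Y$ whose states
all have a trace different from that of $x_0$.

Let $s=1$ in the first case and $s=|Y|$ in the second. The expected
time is $O(N+\mathbb{E}[m/s])$.
\end{lemma}

\begin{proof}
A new tile is created only after (S1) succeeds on all of $X$. Since
letters are injective, it has $|X|$ states, and it is disjoint from the
earlier tiles. The states with mark $j$ are exactly those of
$X\cdot u_j$. Thus the records that we make are those of the trace
of~$x_0$.

Each check concerns the letters defined at $x\cdot u_i$, or membership
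of a successor in saturated sets. Its outcome therefore depends only
on the class of $x$, and $Y$ is saturated. A state with the same trace
as $x_0$ passes every check, which proves the claim about $Y$.

Suppose that no check fails. By (S1)--(S3), the states $T_i[x]$ and
$T_i[x_0]$ have the same letters, and each letter takes them into the
same tile. The tiles are disjoint, so all traces are equal. By
Lemma~\ref{lem:trace}(b), $X$ is a class.

We turn to the time. Creating the tiles and evaluating one failing
check takes $O(N)$ time. The tiles that pass (S2) are disjoint, and
within each of them all states have the same number of transitions.
Hence the exploration makes at most $m/|X|$ letter steps. The tiling
phase takes $O(N+m/|X|)$ time, and each state examined in the checking
phase takes $O(m/|X|)$ time. As $N\le m$, the total is always $O(m)$.

Since $s\le|X|$, the bound on the expectation holds when the tiling
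phase returns. It also holds when $X$ is certified, as then $s=1$.
Otherwise let $f\ge1$ be the number of states that fail some check
(S3). This number does not depend on the random order. The expected
position of the first such state is
\[
  \frac{|X|+1}{f+1}\le\frac{|X|}{f}.
\]
The expected time is therefore $O(N+m/f)$. Whichever check is returned,
$|Y|\le f$, and so $m/f\le\mathbb{E}[m/s]$.
\end{proof}

\begin{lemma}
\label{lem:sweeping}
The sweeping stage finds a class in $O(m+N\log N)$ expected time, where
$N=|Z|$.
\end{lemma}

\begin{proof}
The contraction has $N$ states and is built in $O(m)$ time. Let $X_k$
be the set passed to the $k$-th call of \Sweep, and let $s_k$ be its
value of $s$. Every call but the last gives a nonempty saturated set
with
\[
  |X_{k+1}|\le\min\{s_k,\ |X_k|/2\}.
\]
There are at most $1+\log_2N$ calls. In every execution,
\[
  \sum_k \frac{m}{s_k}\le m+\sum_{k\ge2}\frac{m}{|X_k|}\le 3m .
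\]
Apply Lemma~\ref{lem:sweep} to each call, conditioned on the earlier
ones, and sum. The class found is a class of $\A$ by
Lemma~\ref{lem:contract}.
\end{proof}

We next bound the cost of applying splits.

\begin{lemma}
\label{lem:split}
Each call of \Split{} keeps $F$ invariant and replaces $X$ by a nonempty
saturated set of roots of at most half its size. At the start of round
$k$, all trees have height less than $k$. All calls of \Split{} together
take $O(n)$ time.
\end{lemma}

\begin{proof}
The state $x_0$ is never blocked. Indeed, when its exploration appended
a word $u$, the state $x_0\cdot u$ was defined and lay outside
$X\cdot u'$ for every earlier word $u'$. If no state is blocked, the
test separates $x_0$ from a sample. In both cases $Y$ is nonempty and
does not contain $x_0$. It is saturated because it is defined from
saturated sets by translates and Boolean operations.

The tiles are disjoint, so linking produces a forest in which the
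states of $X$ remain roots. We check invariance. Let $x\sim x'$ be in
$X$. Before linking, they have the same number of children, by (F1) and
(F2). For each linked word $u$, they receive the equivalent children
$x\cdot u$ and $x'\cdot u$, with the same label. This proves (F2).
For (F1), let $q\sim x\cdot u$. Then $x''=q\cdot\bar u$ is equivalent to
$x$ and lies in $X$. So $q$ becomes a child of $x''$, with the same label
as $x\cdot u$. States outside the tiles keep their parents and children.

Let $X_k$ be the candidate set in round $k$. These sets are nested, and
$|X_k|\le n/2^{k-1}$. Let $\lambda(r)$ be the number of rounds in which a
state $r$ is a candidate. Then
\[
  \sum_r\lambda(r)=\sum_k|X_k|\le2n,
  \qquad
  \sum_k k\,|X_k|\le4n .
\]
A tree changes only when its root is a candidate. By induction, all
trees have height at most $k$ after round $k$. It follows that the tree
of a root $r$ always has height at most $\lambda(r)$.

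Suppose that a letter $(\alpha,a,\alpha')$ takes a root $r$ in one laid
tile to a root $r'$ in another. The address $\alpha$ occurs in the tree
of $r$, and $\alpha'$ occurs in the tree of $r'$. By~\eqref{eq:letter},
this application costs $O(1+\lambda(r)+\lambda(r'))$.

The set $U$ consists of the prefixes of just two words. Hence each tile
is entered at most once and is used to lay at most two other tiles.
Laying and linking therefore cost $O(1+\lambda(r))$ for each root $r$ in a
laid tile other than $X_k$. Such a root ceases to be a root, so it is
charged only once in the whole stage. These charges sum to $O(n)$.

What remains in round $k$ is the work at the tile $X_k$, and either one
blocked attempt or the evaluation of the test. All addresses have length
less than $k$, so this costs $O(k|X_k|)$. These costs also sum to $O(n)$.
\end{proof}

\begin{lemma}
\label{lem:sampling}
The sampling stage takes $O(m)$ time. With probability at least
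$1-L/n$, it ends with a class or with a nonempty saturated set $Z$ of
size at most $2n/L$.
\end{lemma}

\begin{proof}
There are at most $L$ rounds, and all trees have height at most $L$.
The stage is entered only if $m<nL$, and each round has $|X|>2n/L$.
Hence $b=O(L^2)$.

A letter step makes at most $b+1$ membership tests. Each test follows a
word of length $O(b)$, at cost $O(L)$ per letter by
Section~\ref{sub:implicit}. Thus all the sampled traces take
$O(L\cdot L^2\cdot b^3L)=O(L^{10})=O(n)$ time. The calls of \Split{}
take $O(n)$ time. Step~3 is executed at most once and takes $O(m)$
time.

Fix a round and everything that happened before it. Let $D$ be the set
of states of $X$ whose trace, truncated after $b$ steps, differs from
that of $x_0$. If $|D|>n/L$, the probability that all samples miss $D$
is at most
\[
  (1-1/L)^{L^2}\le 1/n.
\]
So, except with probability $L/n$, step~3 is reached only in a round
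with $|D|\le n/L$.

In such a round, $W=X\setminus D$ has more than $|X|/2$ states, and
$b|W|>2m$. By Lemma~\ref{lem:trace}(a), the trace of $x_0$ has fewer than
$b$ steps. Every state of $W$ therefore has the same complete trace as
$x_0$. By Lemma~\ref{lem:sweep}, \Sweep{} either certifies a class or
returns $Y\subseteq D$, in which case $|Y|\le n/L$. If step~3 is never
reached, the loop condition gives $|Z|\le2n/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Whatever the random choices, the set $C$ is a class, by
Lemmas~\ref{lem:contract} and~\ref{lem:sweep}. All roots of $F_C$ are
then equivalent. By Lemma~\ref{lem:contract}, two states are equivalent
exactly when they have the same address in $F_C$. So the output is
correct.

Initialization, sampling and finalization take $O(m)$ time. If
$m\ge nL$ or $|Z|\le2n/L$, the sweeping stage takes $O(m)$ expected time
by Lemma~\ref{lem:sweeping}. The remaining case has probability at most
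$L/n$ and conditional expected cost $O(m+nL)$. It contributes
$O(m+L^2)=O(m)$ to the expectation. All the structures use $O(m)$ words.
\end{proof}

\section{Remaining Proofs}
\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:contract}}

Induction on the depth gives two facts. By (F1), if $p\sim q$, then
$\alpha(p)=\alpha(q)$ and $\rho(p)\sim\rho(q)$. By (F2), if $r$ is a root
with $r\sim\rho(q)$, then the tree of $r$ contains a state equivalent
to $q$.

Let $r\sim r'$ be roots. Consider a transition of $r$ in $\A/F$ that
comes from a transition $q\cdot a$ of $\A$. Choose $p\sim q$ in the tree
of $r'$. Then $p\cdot a\sim q\cdot a$, so $r'$ has a transition with the
same letter, and the two target roots are equivalent. Hence the
restriction of $\sim$ to the roots is a bisimulation of $\A/F$. This
proves the ``only if'' direction.

For the converse, relate $p$ and $q$ if they have the same address and
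their roots are equivalent in $\A/F$. Suppose that $p\cdot a$ is defined.
The letter $(\alpha(p),a,\alpha(p\cdot a))$ is defined at $\rho(p)$, and
hence at $\rho(q)$. The only state with root $\rho(q)$ and address
$\alpha(p)$ is $q$. Therefore $q\cdot a$ is defined, it has the same
address as $p\cdot a$, and their roots are equivalent in $\A/F$. The
relation is a bisimulation of $\A$, so it is contained in $\sim$.

To name the addresses, we build their trie from the top. For each trie
node we hold the states with that address, and we group their children
by label. One reusable array indexed by labels does this in $O(m)$ total
time. A radix sort orders the edges of the trie, and preorder numbers
give names that respect the lexicographic order. A second radix sort
produces the transition lists of $\A/F$.\qed

\subsection{Proof of Lemma~\ref{lem:bfs}}

Compute the distance from every state to $Z$ by breadth-first search.
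For $q\notin Z$, let $a(q)$ be the least letter that takes $q$ closer to
$Z$. Give $q$ the parent $q\cdot a(q)$ and the label $a(q)$. Siblings
have different labels because letters are injective.

Since $Z$ is saturated, the same words lead to $Z$ from equivalent
states. So the distance and the letter $a(q)$ depend only on the class
of $q$, which gives (F1). Now let $p\sim q$, and let $c$ be a child of
$p$ with label $a$. Then $c=p\cdot\bar a$ is equivalent to
$q\cdot\bar a$. The latter state thus has label $a$, and its parent is
$q$. This gives (F2).\qed

\subsection{Proof of Lemma~\ref{lem:trace}}

(a) The explorations from $W$ list the same words during these $b$
steps. We claim that the states $x\cdot u_i$ are distinct over all
$x\in W$ and all these words. For a fixed $i$, this holds because $u_i$
is injective. For $j<i$, the word $u_i$ was appended only after finding
that $x\cdot u_i\notin X\cdot u_j$.

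Every state has a transition, so at least $b/2$ of the steps are letter
steps. Each $x\in W$ thus accounts for at least $b/2$ transitions, and
no transition is counted twice.

\smallskip
(b) Let $u_1,\dots,u_\ell$ be the common final list. Relate two states
if both lie in $X\cdot u_i$ for some~$i$. The common trace shows that
such states have the same letters. It also shows that each letter takes
both into one set $X\cdot u_j$. The relation is therefore a
bisimulation, and all states of $X=X\cdot u_1$ are equivalent. As $X$ is
saturated, it is a class.

\smallskip
(c) Suppose first that the two records have different letters, or that
one is an end marker. Let $a$ be the smaller letter, or the only one.
The two letter lists are sorted and agree up to this position, so $a$
occurs in exactly one of them. This gives a test of the first form.

Otherwise the records are $(a,j)$ and $(a,j')$, where we may assume
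$j<j'\le\infty$. The test $x\cdot u_ia\in X\cdot u_j$ holds for the state
that recorded $j$. It fails for the other state, by the minimality
of~$j'$.\qed

\subsection{Proof of Theorem~\ref{thm:dfa}}

Delete the unreachable states of a permutation automaton. Each letter
has finite order, so what remains is strongly connected. It is enough
to prove the second statement.

Consider a strongly connected reversible automaton with colored states.
Let $\equiv$ be the largest equivalence such that related states have
the same color, the same defined letters, and related successors. Take
acceptance as the color. If there is no accepting state, minimization
is trivial. Otherwise every state can reach an accepting state, and
$\equiv$ is the equivalence that defines the minimal automaton.

Add a new inverse letter for each letter, with the reversed
transitions, and add loops for the colors. This gives a connected
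inverse automaton of linear size. Its equivalence $\sim$ is contained in
$\equiv$. We show that $\equiv$ is a bisimulation of this automaton.

An original letter $a$ that is defined on a class $B$ of $\equiv$ maps
it injectively into a class $B'$, so $|B|\le|B'|$. By strong
connectivity, some word maps $B'$ injectively into $B$. Hence
$|B|=|B'|$, and $a$ maps $B$ onto $B'$. It follows that if $\bar a$ is
defined at one state of a class, then it is defined on the whole class
and maps it into a single class.

Thus $\equiv$ and $\sim$ coincide. Theorem~\ref{thm:main} computes the
classes, and the quotient is built in linear time.\qed

\subsection{Proof of Theorem~\ref{thm:apps}}

For (a), find the core in linear time and apply Theorem~\ref{thm:main}
to it. Then identify equivalent vertices, as in the result of Silva and
Weil stated in Section~\ref{sec:problems}.

For (b), use the generators as letters and the given parts as colors.
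The required block system is the relation $\equiv$ of the preceding
proof.

The first part of (c) is Theorem~\ref{thm:main}. For the second, consider
the disjoint union of the two automata. Suppose that a state of one is
equivalent to a state of the other. By following words and using
connectedness, we see that every state of each is equivalent to a state
of the other. So either every class meets both components, or no class
does.

Run the algorithm on the union. Connectedness was needed only to apply
Lemma~\ref{lem:bfs}, that is, to ensure that $Z$ and $C$ meet every
component. If either set misses a component, stop and answer no.
Otherwise the class $C$ meets both components, and the answer is
yes.\qed

\section{Conclusions}

Connected inverse automata, and with them permutation automata, can be
minimized in linear expected time. It suffices to select one class. A
split that is hard to find leaves few candidates, and a split that is
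expensive to apply removes many roots from the contraction.

We leave open whether randomization can be avoided. We also leave open
the case of reversible automata with many strongly connected
components. For arbitrary DFAs, one class no longer determines the
others, and whether Hopcroft's bound can be improved remains open.

\begin{thebibliography}{99}

\bibitem{ACP}
J.~Alanko, N.~Cotumaccio, and N.~Prezza.
Linear-time minimization of Wheeler DFAs.
arXiv:2111.02480, 2021.

\bibitem{AZ}
J.~Almeida and M.~Zeitoun.
Description and analysis of a bottom-up DFA minimization algorithm.
\emph{Information Processing Letters}, 107(2):52--59, 2008.

\bibitem{Ang}
D.~Angluin.
Learning regular sets from queries and counterexamples.
\emph{Information and Computation}, 75(2):87--106, 1987.

\bibitem{Atk}
M.~D. Atkinson.
An algorithm for finding the blocks of a permutation group.
\emph{Mathematics of Computation}, 29:911--913, 1975.

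\bibitem{BBCF}
J.~Berstel, L.~Boasson, O.~Carton, and I.~Fagnot.
Minimization of automata.
arXiv:1010.5318, 2010.

\bibitem{BC}
J.~Berstel and O.~Carton.
On the complexity of Hopcroft's state minimization algorithm.
In \emph{CIAA 2004}, LNCS 3317, pages 35--44.

\bibitem{CRS}
G.~Castiglione, A.~Restivo, and M.~Sciortino.
Hopcroft's algorithm and cyclic automata.
In \emph{LATA}, 2008.

\bibitem{FGM}
G.~Franceschini, R.~Grossi, and S.~Muthukrishnan.
Partial data compression and text indexing via optimal suffix
multi-selection.
arXiv preprint, 2011.

\bibitem{GMV}
J.~F. Groote, J.~Martens, and E.~P. de Vink.
Lowerbounds for bisimulation by partition refinement.
\emph{Logical Methods in Computer Science}, 19(2), article 10, 2023.

\bibitem{Hop}
J.~E. Hopcroft.
An $n\log n$ algorithm for minimizing states in a finite automaton.
In \emph{Theory of Machines and Computations}, pages 189--196.
Academic Press, 1971.

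\bibitem{PTB}
R.~Paige, R.~E. Tarjan, and R.~Bonic.
A linear time solution to the single function coarsest partition problem.
\emph{Theoretical Computer Science}, 40:67--84, 1985.

\bibitem{Rev}
D.~Revuz.
Minimisation of acyclic deterministic automata in linear time.
\emph{Theoretical Computer Science}, 92(1):181--189, 1992.

\bibitem{SS}
M.~Sch\"onert and \'A.~Seress.
Finding blocks of imprimitivity in small-base groups in nearly linear time.
In \emph{ISSAC}, 1994.

\bibitem{SW}
P.~Silva and P.~Weil.
On finite-index extensions of subgroups of free groups.
arXiv:0808.2381, 2008.

\bibitem{Sta}
J.~R. Stallings.
Topology of finite graphs.
\emph{Inventiones Mathematicae}, 71:551--565, 1983.

\bibitem{VL}
A.~Valmari and P.~Lehtinen.
Efficient minimization of DFAs with partial transition functions.
In \emph{STACS}, 2008. arXiv:0802.2826.

\bibitem{YK}
M.~Yamashita and T.~Kameda.
Computing on anonymous networks: Part~I, characterizing the solvable cases.
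\emph{IEEE Transactions on Parallel and Distributed Systems},
7(1):69--89, 1996.

\end{thebibliography}

\end{document}
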